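\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathscr E}
\newcommand{\PP}{\mathscr P}
\newcommand{\HH}{\mathscr H}
\newcommand{\FC}{\mathscr FC}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\gap}{\mathrm{gap}}

\title{\bf A Short Proof of the Sharp Poincar\'e Inequality for Dirichlet Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the Dirichlet distribution with parameters $\alpha_1,\dots,\alpha_{N+1}>0$, where $N\ge2$. Feng, Miclo and Wang established the sharp inequality
$$\mu(f^2)-\mu(f)^2\le \frac1{\alpha_{N+1}}\int\Big(1-\sum_{i=1}^Nx_i\Big)\sum_{i=1}^N x_i(\partial_if)^2\,\dd\mu .$$
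We deduce it from a single commutation relation: the operator $\sum_i(x_i\partial_i^2+\alpha_i\partial_i)$ either annihilates an eigenfunction of the generator, or maps it to an eigenfunction of the generator with $\alpha_{N+1}$ replaced by $\alpha_{N+1}+2$. In both cases the bound on the eigenvalue is immediate. The whole spectrum, the infinite-dimensional inequality and the spectral gap of the discrete model are recovered as well.
\end{abstract}

\section{Introduction}

Fix $N\in\N$ and $\alpha_1,\dots,\alpha_N>0$. The last parameter $\alpha_{N+1}>0$ is going to vary, so we give it its own name and write
$$\beta:=\alpha_{N+1},\qquad a:=\sum_{i=1}^N\alpha_i,\qquad y=y(x):=1-\sum_{i=1}^Nx_i .$$
On the simplex $\Delta:=\{x\in[0,1]^N:\ y(x)\ge0\}$, the Dirichlet distribution $\mu_\beta$ is the probability measure with density
$$\rho_\beta(x):=\frac{\Gamma(a+\beta)}{\Gamma(\beta)\prod_{i=1}^N\Gamma(\alpha_i)}\;y^{\beta-1}\prod_{i=1}^Nx_i^{\alpha_i-1}.$$

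Several diffusions from population genetics have $\mu_\beta$ as their equilibrium. The best known is the Wright--Fisher diffusion, in which all pairs of types exchange mass; its spectral gap is $a+\beta$ (see \cite{Sh,St}). In the model of \cite{Jac,BR}, each of the first $N$ types exchanges mass with the last type only. Feng, Miclo and Wang \cite{FMW} proved that for $N\ge 2$ the gap then drops to $\beta$. This result was later used to derive Nash inequalities \cite{WZ}.

The proof in \cite{FMW} splits $L^2(\mu_\beta)$ into spaces of orthogonal polynomials. In each degree $d\ge2$ it represents the generator by an explicit matrix indexed by multi-indices, and bounds the eigenvalues of this matrix by letting $\beta\downarrow0$. Degree one is diagonalized separately. Another approach views the process as the Brownian energy process on a star graph. Kim and Sau \cite{KS1} identified the gap of that process on every graph when all parameters are at least $1$, but their identity can fail for smaller parameters \cite{KS2}. More recently, Caputo, Quattropani and Sau \cite{CQS} reduced the gap to polynomials of degree at most two for a large class of exchange dynamics with Dirichlet equilibrium.

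The purpose of this note is to give a direct proof, valid for all parameters. The generator is $L_\beta=yD-\beta E$, where
\begin{equation}\label{DE}
D:=\sum_{i=1}^N(x_i\partial_i^2+\alpha_i\partial_i),\qquad E:=\sum_{i=1}^Nx_i\partial_i,
\end{equation}
and the product rule gives
\begin{equation}\label{KEY}
DL_\beta=(L_{\beta+2}-a-\beta)D .
\end{equation}
Suppose that $L_\beta f=-\lambda f$ for a non-constant polynomial $f$. If $Df\neq0$, then $\lambda\ge a+\beta$, because $L_{\beta+2}$ is non-positive. If $Df=0$, the eigenvalue equation is Euler's equation $\beta Ef=\lambda f$, so $\lambda=\beta\deg f$. This is the entire estimate. It treats all degrees at once and uses no matrix, no induction and no limit in the parameters.

The ingredients have precedents. The reduction to polynomial eigenfunctions and the extremal function are those of \cite{FMW}. The operators \eqref{DE} and the product rule for $D$ appear in \cite[Section 4]{FMW}, where they yield a recursion for the spectrum on leading homogeneous parts; they also underlie the $\mathfrak{su}(1,1)$ structure of the Brownian energy process \cite{GKRV}. Bounding a gap by differentiating the eigenvalue equation is a classical device, see e.g.\ \cite{BJ}. When $\alpha_1=\dots=\alpha_N=\frac12$, the substitution $x_i=z_i^2$ turns $4D$ into the Laplacian on the unit ball. There the shift of the weight parameter by two is familiar from the theory of orthogonal polynomials \cite{PX,LX}, and the spectrum was computed by separation of variables in \cite{Se}. Our contribution is to apply $D$ to the full eigenvalue equation, so that positivity for the shifted parameter replaces the computation of the spectrum.

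The results are stated in Section 2, and the main theorem is proved completely in Section 3. The remaining sections, which are not needed for that proof, treat the whole spectrum (Section 4), the infinite-dimensional inequality (Section 5) and the discrete model (Section 6).

\section{Main Results}

As in \cite{FMW}, let $P_t$ be the Markov semigroup of the $\Delta$-valued diffusion
\begin{equation}\label{SDE}
\dd X_i(t)=\big\{\alpha_i\,y(X(t))-\beta X_i(t)\big\}\dd t+\sqrt{2\,y(X(t))X_i(t)}\,\dd B_i(t),\quad 1\le i\le N,
\end{equation}
driven by independent Brownian motions $B_i$. Write $C^k(\Delta)$ for the restrictions to $\Delta$ of functions in $C^k(\R^N)$. By the Weierstrass theorem, the space $\PP$ of polynomials is dense in each $C^k(\Delta)$. Set
\begin{equation}\label{LE}
\begin{split}
L_\beta f&:=\sum_{i}\big\{x_iy\,\partial_i^2f+(\alpha_iy-\beta x_i)\partial_if\big\}=yDf-\beta Ef,\\
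\EE_\beta(f,g)&:=\mu_\beta\Big(y\sum_{i}x_i(\partial_if)(\partial_ig)\Big).
\end{split}
\end{equation}
The following is the main theorem of \cite{FMW}.

\begin{thm}\label{T1}
Let $N\ge2$. The semigroup $P_t$ is symmetric in $L^2(\mu_\beta)$. Its generator is the closure of $(L_\beta,C^2(\Delta))$, and its Dirichlet form $(\EE_\beta,\mathscr D(\EE_\beta))$ is the closure of $(\EE_\beta,C^1(\Delta))$. Moreover, $\gap(L_\beta)=\beta$. That is,
$$\|P_t-\mu_\beta\|_{L^2(\mu_\beta)\to L^2(\mu_\beta)}=\e^{-\beta t},\quad t\ge0,$$
and the Poincar\'e inequality
\begin{equation}\label{PI}
\mu_\beta(f^2)-\mu_\beta(f)^2\le\frac1\beta\,\EE_\beta(f,f),\quad f\in\mathscr D(\EE_\beta),
\end{equation}
holds with the best possible constant.
\end{thm}

To state the infinite-dimensional version, also due to \cite{FMW}, take a summable sequence $(\alpha_i)_{i\ge1}$ of positive numbers and $\beta>0$. Put $y:=1-\sum_{i\ge1}x_i$, and give $\Delta^{(\infty)}:=\{x\in[0,1]^\N:\ y\ge0\}$ the $\ell^1$ metric. Let $\mu^{(n)}$ be the Dirichlet distribution with parameters
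$$\Big(\alpha_1,\dots,\alpha_{n-1},\sum_{i\ge n}\alpha_i,\ \beta\Big),$$
placed on $\Delta^{(\infty)}$ by setting $x_i=0$ for $i>n$. Denote by $\FC^k$ the class of $C^k$ functions of finitely many coordinates.

\begin{thm}\label{T2}
The measures $\mu^{(n)}$ have a weak limit $\mu^{(\infty)}$. Define $L^{(\infty)}$ and $\EE^{(\infty)}$ by \eqref{LE}, with sums over all $i\ge1$ and with $\mu^{(\infty)}$ in place of $\mu_\beta$. Then $(\EE^{(\infty)},\FC^1)$ is closable in $L^2(\mu^{(\infty)})$, and its closure is a symmetric Dirichlet form. The generator of this form extends $(L^{(\infty)},\FC^2)$ and has spectral gap $\beta$.
\end{thm}

The convergence of the diffusions in path space, also proved in \cite{FMW}, does not involve the spectral gap and is not revisited here.

\section{Proof of Theorem \ref{T1}}

We start with integration by parts. In the interior of $\Delta$ we have $\partial_i(x_iy\rho_\beta)=(\alpha_iy-\beta x_i)\rho_\beta$, and hence
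$$\rho_\beta L_\beta g=\sum_{i=1}^N\partial_i(x_iy\rho_\beta\,\partial_ig).$$
On a chord of $\Delta$ parallel to the $i$-th axis, $x_iy\rho_\beta$ is a multiple of $x_i^{\alpha_i}y^\beta$, which vanishes at both ends. Integrating the $i$-th term along these chords, we obtain for every $\beta>0$
\begin{equation}\label{IBP}
-\mu_\beta(fL_\beta g)=\EE_\beta(f,g),\quad f\in C^1(\Delta),\ g\in C^2(\Delta).
\end{equation}
In particular, $L_\beta$ is symmetric and non-positive on $\PP$.

\begin{lem}\label{L1}
If $f$ is a non-constant polynomial with $L_\beta f=-\lambda f$, then either $\lambda\ge a+\beta$ or $\lambda=\beta\deg f$. In both cases $\lambda\ge\beta$.
\end{lem}

\begin{proof}
The operator $E$ multiplies a homogeneous polynomial by its degree, and $D$ lowers that degree by one. So $DE=(E+1)D$ on $\PP$. Since $\partial_iy=-1$, the product rule gives $D(yg)=yDg-2Eg-ag$. Taking $g:=Df$, we get
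$$DL_\beta f=D(yg)-\beta(E+1)g=yDg-(\beta+2)Eg-(a+\beta)g,$$
which is \eqref{KEY}. The left-hand side equals $-\lambda g$, so
$$L_{\beta+2}\,g=-(\lambda-a-\beta)g.$$
If $g\ne0$, then $\lambda\ge a+\beta$ by the non-positivity of $L_{\beta+2}$ in $L^2(\mu_{\beta+2})$. If $g=0$, then $\lambda f=-L_\beta f=\beta Ef$, and the terms of highest degree give $\lambda=\beta\deg f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The symmetric operator $L_\beta=yD-\beta E$ preserves each of the finite-dimensional spaces $\PP_d:=\{f\in\PP:\deg f\le d\}$. Diagonalizing it on $\PP_0\subset\PP_1\subset\cdots$ in turn, we get an orthonormal basis $\phi_0=1,\phi_1,\phi_2,\dots$ of $L^2(\mu_\beta)$ which spans $\PP$ and satisfies $L_\beta\phi_k=-\lambda_k\phi_k$. Here $\lambda_0=0$, and Lemma \ref{L1} gives $\lambda_k\ge\beta$ for $k\ge1$. Since $N\ge2$, we can form
$$u:=\alpha_2x_1-\alpha_1x_2 .$$
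Then $Du=0$ and $Eu=u$, so $L_\beta u=-\beta u$. Hence $\min_{k\ge1}\lambda_k=\beta$.

It remains to express this in terms of $P_t$ and $\EE_\beta$. It\^o's formula for \eqref{SDE} gives $P_t\phi_k=\phi_k-\lambda_k\int_0^tP_s\phi_k\,\dd s$, that is, $P_t\phi_k=\e^{-\lambda_kt}\phi_k$. Thus $\mu_\beta(P_tf)=\mu_\beta(f)$ for $f\in\PP$, so $\mu_\beta$ is invariant and $P_t$ is a contraction on $L^2(\mu_\beta)$. Being diagonal in the basis $(\phi_k)$, it is symmetric, and $\|P_t-\mu_\beta\|=\e^{-\beta t}$.

The generator and the form of $P_t$ are diagonal too, so $\PP$ is a core for both. On $\PP$ they equal $L_\beta$ and, by \eqref{IBP}, $\EE_\beta$. As $\PP$ is dense in $C^2(\Delta)$ and in $C^1(\Delta)$, they are the stated closures. Finally, for $f\in\mathscr D(\EE_\beta)$,
$$\EE_\beta(f,f)=\sum_{k\ge1}\lambda_k\,\mu_\beta(f\phi_k)^2\ge\beta\big\{\mu_\beta(f^2)-\mu_\beta(f)^2\big\},$$
with equality for $f=u$.
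\end{proof}

The lemma also explains why $N=1$ is exceptional. In one variable $D$ annihilates no non-constant polynomial, so only the first alternative occurs, and the gap is $a+\beta$.

\section{The whole spectrum of $L_\beta$}

Iterating \eqref{KEY} gives the spectrum, which was described recursively in \cite[Section 4]{FMW}.

\begin{prp}
Let $N\ge2$. The eigenvalues of $-L_\beta$ on $\PP_d$ are
$$\lambda_{m,n}(\beta):=m(a+\beta+m-1)+n(\beta+2m),\quad m,n\in\Z_+,\ m+n\le d,$$
where the pair $(m,n)$ is counted $\binom{n+N-2}{n}$ times. The spectrum in $L^2(\mu_\beta)$ is obtained by dropping the restriction $m+n\le d$.
\end{prp}

\begin{proof}
Let $\HH_n$ be the space of homogeneous polynomials of degree $n$. For a monomial $x^k\in\HH_{n-1}$, the difference
$$D(x_1x^k)-(k_1+1)(k_1+\alpha_1)x^k$$
is a combination of monomials in $\HH_{n-1}$ in which $x_1$ has exponent $k_1+1$. Downward induction on $k_1$ shows that $D$ maps $\HH_n$ onto $\HH_{n-1}$. Its kernel in $\HH_n$ therefore has dimension $\dim\HH_n-\dim\HH_{n-1}=\binom{n+N-2}{n}$. On this kernel $-L_\beta$ is multiplication by $n\beta=\lambda_{0,n}(\beta)$.

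By \eqref{KEY}, the isomorphism $D:\PP_d/(\PP_d\cap\ker D)\to\PP_{d-1}$ carries $-L_\beta$ to $-L_{\beta+2}+a+\beta$. Since
$$\lambda_{m,n}(\beta+2)+a+\beta=\lambda_{m+1,n}(\beta),$$
the first assertion follows by induction on $d$, for all $\beta>0$ simultaneously. The second holds because the $\phi_k$ form a basis of $L^2(\mu_\beta)$ and $\lambda_{m,n}(\beta)\to\infty$ as $m+n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $G_0,G_1,G_2,\dots$ be independent standard gamma variables with shapes $\beta,\alpha_1,\alpha_2,\dots$. Their sum $T$ has finite mean. Let $\mu^{(\infty)}$ be the law of $X:=(G_i/T)_{i\ge1}$. By the usual gamma representation of Dirichlet distributions,
$$X^{(n)}:=\Big(X_1,\dots,X_{n-1},\sum_{i\ge n}X_i,0,0,\dots\Big)$$
has law $\mu^{(n)}$. Since $|X^{(n)}-X|_1=2\sum_{i>n}X_i\to0$ almost surely, $\mu^{(n)}\to\mu^{(\infty)}$ weakly.

The vectors $X$ and $X^{(n)}$ have the same first $n-1$ coordinates and the same value of $y$. So, if $f$ and $g$ depend only on $x_1,\dots,x_{n-1}$, each integral in \eqref{IBP} and \eqref{PI} takes the same value in dimension $\infty$ as in dimension $n$. Therefore \eqref{IBP} holds in infinite dimensions for $f\in\FC^1$ and $g\in\FC^2$, and \eqref{PI} holds for $f\in\FC^1$.

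As $\FC^2$ is dense in $\FC^1$ for the form norm, \eqref{IBP} implies that the form is closable and that its generator extends $(L^{(\infty)},\FC^2)$. The chain rule gives the Markov property. Inequality \eqref{PI} passes to the closure, so the gap is at least $\beta$. It equals $\beta$ because $L^{(\infty)}u=-\beta u$ for $u=\alpha_2x_1-\alpha_1x_2$. \qed

\section{A Discrete Model}

We write the Markov chain of \cite[Section 6]{FMW} in terms of numbers of individuals. For $M\in\Z_+$ let $y_M(k):=M-\sum_{i=1}^Nk_i$ and $S_M:=\{k\in\Z_+^N:\ y_M(k)\ge0\}$. The chain on $S_M$ jumps from $k$ to $k+e_i$ at rate $y_M(k)(\alpha_i+k_i)$, and to $k-e_i$ at rate $k_i(\beta+y_M(k))$. Its generator is thus $A_{M,\beta}=y_M\hat D-\beta\hat E$, where for functions on $\Z_+^N$
\begin{align*}
\hat Ef(k)&:=\sum_{i=1}^Nk_i\{f(k)-f(k-e_i)\},\\
\hat Df(k)&:=\sum_{i=1}^N(\alpha_i+k_i)\{f(k+e_i)-f(k)\}-\hat Ef(k).
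\end{align*}
The proof of Lemma \ref{L1} carries over to these operators, and gives the last result of \cite{FMW}.

\begin{thm}
Let $N\ge2$ and $M\ge1$. The chain is irreducible, and it is reversible with respect to
$$\pi(k)\propto\frac{\Gamma(\beta+y_M(k))}{y_M(k)!}\prod_{i=1}^N\frac{\Gamma(\alpha_i+k_i)}{k_i!}.$$
Its spectral gap is $\beta$.
\end{thm}

\begin{proof}
All rates between neighbours in $S_M$ are positive, and
$$\frac{\pi(k+e_i)}{\pi(k)}=\frac{y_M(k)(\alpha_i+k_i)}{(k_i+1)(\beta+y_M(k)-1)}$$
is the ratio of the forward rate to the backward rate. This proves irreducibility and reversibility.

On the products $q_r(k):=\prod_ik_i(k_i-1)\cdots(k_i-r_i+1)$, $r\in\Z_+^N$, we have
$$\hat Eq_r=|r|_1\,q_r,\qquad \hat Dq_r=\sum_{i=1}^Nr_i(r_i-1+\alpha_i)\,q_{r-e_i}.$$
Every function agrees on a given finite set with a combination of the $q_r$, so $\hat D\hat E=(\hat E+1)\hat D$. Also,
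\begin{align*}
\big(\hat D(y_Mg)-y_M\hat Dg\big)(k)&=\sum_{i=1}^N\big\{k_i\,g(k-e_i)-(\alpha_i+k_i)g(k+e_i)\big\}\\
&=-(\hat Dg+2\hat Eg+ag)(k).
\end{align*}
Together these give
$$\hat DA_{M,\beta}=(A_{M-1,\beta+2}-a-\beta)\hat D.$$

Now let $f\ne0$ satisfy $A_{M,\beta}f=-\lambda f$ on $S_M$, with $\lambda>0$. The values of $\hat Df$ on $S_{M-1}$ depend only on those of $f$ on $S_M$. If they are not all zero, $\hat Df$ is an eigenfunction of the Markov generator $A_{M-1,\beta+2}$ on $S_{M-1}$, and so $\lambda\ge a+\beta$. Otherwise $y_M\hat Df=0$ on $S_M$, so $\lambda f=\beta\hat Ef$ there. Evaluating at a point $k$ of the support of $f$ with minimal $|k|_1$ gives $\lambda=\beta|k|_1$, and hence $\lambda\ge\beta$. The value $\beta$ is attained by $f(k)=\alpha_2k_1-\alpha_1k_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} J. Bakosi, J. R. Ristorcelli, \emph{A stochastic diffusion process for the Dirichlet distribution,} Int. J. Stoch. Anal. (2013), Article ID 842981.

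\bibitem{BJ} M. Bonnefont, A. Joulin, \emph{Intertwining relations for one-dimensional diffusions and application to functional inequalities,} Potential Anal. 41(2014), 1005--1031.

\bibitem{CQS} P. Caputo, M. Quattropani, F. Sau, \emph{Aldous' spectral gap phenomena in stochastic exchange models,} arXiv:2609.10450.

\bibitem{FMW} S. Feng, L. Miclo, F.-Y. Wang, \emph{Poincar\'e inequality for Dirichlet distributions and infinite-dimensional generalizations,} ALEA Lat. Am. J. Probab. Math. Stat. 14(2017), 361--380. Section numbers refer to the preprint arXiv:1504.02829.

\bibitem{GKRV} C. Giardin\`a, J. Kurchan, F. Redig, K. Vafayi, \emph{Duality and hidden symmetries in interacting particle systems,} J. Stat. Phys. 135(2009), 25--55.

\bibitem{Jac} M. Jacobsen, \emph{Examples of multivariate diffusions: time-reversibility; a Cox--Ingersoll--Ross type process,} Preprint 6, Department of Theoretical Statistics, University of Copenhagen, 2001.

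\bibitem{KS1} S. Kim, F. Sau, \emph{Spectral gap of the symmetric inclusion process,} arXiv:2303.16607.

\bibitem{KS2} S. Kim, F. Sau, \emph{One- and two-particle spectral gap identities for the symmetric inclusion process and related models,} arXiv:2412.01489.

\bibitem{LX} H. Li, Y. Xu, \emph{Spectral approximation on the unit ball,} arXiv:1310.2283.

\bibitem{PX} M. Pi\~nar, Y. Xu, \emph{Orthogonal polynomials and partial differential equations on the unit ball,} arXiv:0712.3091.

\bibitem{Se} C. Seis, \emph{Long-time asymptotics for the porous medium equation: The spectrum of the linearized operator,} arXiv:1304.0834.

\bibitem{Sh} N. Shimakura, \emph{\'Equations diff\'erentielles provenant de la g\'en\'etique des populations,} T\^ohoku Math. J. 29(1977), 287--318.

\bibitem{St} W. Stannat, \emph{On the validity of the log-Sobolev inequality for symmetric Fleming--Viot operators,} Ann. Probab. 28(2000), 667--684.

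\bibitem{WZ} F.-Y. Wang, W. Zhang, \emph{Nash inequality for diffusion processes associated with Dirichlet distributions,} arXiv:1801.09209.

\end{thebibliography}
\end{document}
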